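\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Supersymmetric $AdS_5$ geometries with $\cN=1$ punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which punctures can be added to the $\cN=1$ Maldacena--N\'u\~nez solution of eleven-dimensional supergravity while keeping its $SU(2)$ flavor symmetry. Over any closed Riemann surface of genus at least two, we prove:
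\begin{enumerate}
\item A solution with prescribed punctures exists if and only if each puncture satisfies a local stability inequality, and it is then unique.
\item The internal spaces are compact orbifolds. For fully resolved punctures they are smooth, and their Euler characteristics are unbounded.
\end{enumerate}
Existence is an assumption in recent computations by equivariant localization. We show that, in this symmetry class, it holds for an explicit range of data and fails for others.
\end{abstract}

\maketitle

\section{Introduction}

We consider supersymmetric solutions of eleven-dimensional supergravity with metric $e^{2\lambda}(g_{AdS_5}+g_M)$, where $AdS_5$ has unit radius and $M$ is a compact manifold or orbifold of dimension six. We call them \emph{$AdS_5$ geometries}. Their local equations were found by Gauntlett--Martelli--Sparks--Waldram \cite{GMSW}. For each closed hyperbolic surface $\Sigma$, Maldacena and N\'u\~nez \cite{MN} constructed two examples in which $M$ is an $S^4$-bundle over $\Sigma$. One has $\cN=2$ supersymmetry. The other, called MN1, has $\cN=1$ supersymmetry and an $SU(2)$ flavor symmetry. The following data describe a puncture of MN1.

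\begin{definition}
A \emph{puncture} is a step function $\ell:[-1,1]\to\{1,3,5,\dots\}$ which is non-decreasing on $[-1,0]$, non-increasing on $[0,1]$, and has no jump at $0$ or $\pm1$. We write $\beta=1-1/\ell$.
\end{definition}

Put $K=\ell(0)$. The two halves of $\ell$ specify two crepant partial resolutions of $\bC^3/\bZ_K$, with weights $(1,\frac{K-1}2,\frac{K-1}2)$, one at each pole of $S^4$. The values of $\ell$ below $K$ list the exceptional divisors, and the jump points give their sizes. These are the $\cN=1$ punctures of \cite{CLS} with two equal transverse weights.

For $\cN=2$ supersymmetry, Gaiotto and Maldacena \cite{GM} described punctures by line sources in the Toda equation of \cite{LLM}. The corresponding $\cN=1$ problem was raised by Bah \cite{Bah13}, who found that MN1 belongs to a class of geometries governed by a warped Toda equation. Unpunctured solutions \cite{BBBW}, solutions with unresolved conical points \cite{BBG}, and local models for punctures \cite{Bah15} are known. Couzens, L\"uscher and Sparks \cite{CLS} computed the central charges of geometries with resolved $\cN=1$ punctures, assuming that they exist. To our knowledge, no global solution with such a puncture had been constructed.

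\begin{question}[cf.\ \cite{Bah13,CLS}]\label{q}
For which punctures does the corresponding $AdS_5$ geometry exist?
\end{question}

We answer this question for $SU(2)$-invariant geometries. Given distinct points $x_1,\dots,x_n\in\Sigma$ with punctures $\ell_1,\dots,\ell_n$, the equations reduce to
\begin{equation}\label{bvp}\tag{BVP}
\Delta w+2+Le^w=-4\pi\sum_j\beta_j(y)\,\delta_{x_j},\qquad
L=(1-y^2)\partial_y^2-\frac{2+4y^2}{y}\partial_y-2,
\end{equation}
on $\Sigma\times[-1,1]$. The conditions along the sources are stated in Definition \ref{def:sol}. Without punctures, $w=0$ is MN1.

Put $a=1-y^2$ and $m=a^2/y^2$. Let $\cH$ be the Hilbert space of locally absolutely continuous functions on $(-1,1)$ with norm $\|F\|_\cH^2=F(0)^2+\int_{-1}^1am\,F'^2dy$. Define
\[
I(F)=\frac{16}3F(0)+\int_{-1}^1\bigl(F(0)-F(y)\bigr)m\,dy,\qquad
Q(F,G)=2I(FG)-\int_{-1}^1am\,F'G'\,dy,
\]
and write $Q(F)=Q(F,F)$.

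\begin{definition}
A puncture is \emph{stable} if $I(\beta p)<1$ for some $p$ in
\[
\cP=\{p\in\cH:\ p\ge0,\ I(p)=1,\ Q(p)\ge0\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Sigma$ have genus $\mathtt g\ge2$. Then \eqref{bvp} has a solution if and only if every $\ell_j$ is stable. The solution is unique.
\end{theorem}

\begin{theorem}\label{thm:geometry}
A solution of \eqref{bvp} and a spin structure on $\Sigma$ determine a compact $AdS_5$ geometry $M$ with $SU(2)\times U(1)$ symmetry, which is an $S^4$-bundle over $\Sigma\setminus\{x_1,\dots,x_n\}$. Over $x_j$,
\begin{itemize}
\item each jump between values $\ell>\ell'$ gives a two-sphere, along which $M$ is transversally $\bC^2/\bZ_k$ with $k=(\ell-\ell')/2$;
\item each pole $y=\pm1$ gives a point modeled on $\bC^3/\bZ_{\ell_j(\pm1)}$.
\end{itemize}
There are no other singularities. The metric, warp factor and flux are smooth in the orbifold sense.
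\end{theorem}

Stability involves one puncture at a time, and does not depend on the genus, the complex structure or the points $x_j$. It can be made explicit as follows.

\begin{theorem}\label{thm:explicit}
A puncture with no jump in $|y|<1/\sqrt3$ is stable. The puncture equal to $K$ on $|y|<r$ and to $1$ elsewhere is stable if and only if $(K-1)\kappa(r)<1$. Here $\kappa$ is a non-increasing function which is positive exactly for $r<1/\sqrt3$ and tends to infinity as $r\to0$.
\end{theorem}

Choose punctures which descend to $1$ in steps of $2$, with all jumps in $|y|\ge1/\sqrt3$. We obtain smooth compact $AdS_5$ geometries over every $\Sigma$. Counting the fixed set of $U(1)$ gives
\[
\chi(M)=4-4\mathtt g+2\sum_j(\ell_j(0)-1).
\]
On the other hand, the constant $1/\sqrt3$ cannot be lowered. Even the simplest puncture, the resolution $\mathcal O_{\mathbb P^2}(-3)$ of $\bC^3/\bZ_3$, has no $SU(2)$-invariant solution when its exceptional divisors are too large.

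We now describe the proof. The coefficient $-2/y$ in $L$ has the wrong sign for the maximum principle, and the quadratic form $Q$ of $L$ has Lorentzian signature. Three facts take the place of that principle. First, $-w_y/y$ is non-negative and has a universal upper bound near $y=0$. Second, a Bochner formula shows that the linearized equation is invertible. Third, an energy modeled on the Mabuchi functional controls the entropy of the area form $I(e^w)$ when the punctures are stable.

The continuity path is adapted from Chen \cite{Chen}, and running it backwards to prove uniqueness is the idea of Bando--Mabuchi \cite{BM}. Separating one area form from the other unknowns parallels the reduction by stages for gravitating vortices in \cite{AGGPY}. Li and Liu \cite{LL} compare solutions of twisted Toda equations through the slice-wise $H^{-1}$ norm of $e^w-e^{\tilde w}$. Lemma \ref{lem:compare} adapts their method to indefinite signature.

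The paper is organized as follows. Section \ref{sec:background} derives the equation. Section \ref{sec:bvp} formulates the boundary value problem and proves Theorem \ref{thm:geometry}. Section \ref{sec:model} studies solutions depending only on $y$ and proves Theorem \ref{thm:explicit}. Existence and uniqueness are proved in Section \ref{sec:solve}, and the necessity of stability in Section \ref{sec:degeneration}.

\subsection*{Conventions}
\begin{itemize}
\item The metric $g_\Sigma$ has curvature $-1$ and Laplacian $\Delta$. Integrals with no stated domain are over $\Sigma$. A bar denotes the average over $\Sigma$, and a subscript $0$ denotes restriction to $y=0$. The operations $I,Q,L$ act in the variable $y$.
\item The Green operator $\cG$ satisfies $-\Delta\cG F=F-\bar F$ and $\overline{\cG F}=0$. Its kernel is $-\frac1{2\pi}\log d(x,x')+O(1)$.
\item We put $D=-y^{-1}\partial_y$, and call $F$ \emph{regular} if $F$ and $DF$ are smooth, including at $y=0,\pm1$.
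\item We always write $E=e^w$, $f=Dw$ and $\mu=I(E)$.
\item We fix $b\in(0,1)$ such that all jumps lie in $|y|>b$. For functions of $y$ we use the submultiplicative norm $\|F\|_*=\sup|F|+\sup_{|y|\le b/2}|DF|$. Then $|I(F)|\le C\|F\|_*$. By dominated convergence, $I$ is continuous along $\|\cdot\|_*$-bounded sequences which converge at $0$ and almost everywhere.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{The reduction}
Let $\hat g(y)$ be K\"ahler metrics on a fixed complex surface, with K\"ahler forms $\hat J(y)$. Let $\lambda,\zeta$ be functions with $2y=e^{3\lambda}\sin\zeta$. The volume form $\cos^2\zeta\,d\mathrm{vol}_{\hat g}$ determines a connection $d\psi+\rho$ on the canonical bundle, and $d_4\rho$ is its Ricci form. By \cite[\S2.3]{GMSW}, the metric
\begin{equation}\label{gM}
g_M=e^{-6\lambda}(\hat g+\sec^2\zeta\,dy^2)+\tfrac19\cos^2\zeta\,(d\psi+\rho)^2
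\end{equation}
gives a local supersymmetric solution of all the field equations if and only if
\begin{equation}\label{gmsw}
\partial_y\hat J=-\tfrac23y\,d_4\rho,\qquad
\partial_y\log\bigl(\cos^2\zeta\,d\mathrm{vol}_{\hat g}\bigr)=-\frac3y\tan^2\zeta .
\end{equation}
The flux $G_4$ is determined by
\begin{equation}\label{flux}
e^{3\lambda}*G_4=3\,d\bigl(e^{6\lambda}g_M(\partial_\psi,\cdot)\bigr)-4\omega,\qquad
\omega=\hat J-\tfrac23y\,dy\wedge(d\psi+\rho).
\end{equation}

Take the complex surface to be $\Sigma\times S^2$, and assume $SU(2)$-invariance. Then $\hat g$ is a product. By \eqref{gmsw}, the coefficient of $g_{S^2}$ is $a/3$ after an overall scaling. Write $\cos^2\zeta\,d\mathrm{vol}_{\hat g}=\frac13a^2e^w\,d\mathrm{vol}_{\Sigma\times S^2}$ and $\Gamma=3+y^2(1+af)$. The second equation in \eqref{gmsw} gives
\begin{equation}\label{ansatz}
\hat g=\tfrac13\bigl(a\,g_{S^2}+\Gamma e^wg_\Sigma\bigr),\qquad
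\cos^2\zeta=\frac{3a}\Gamma,\qquad e^{6\lambda}=\frac{4\Gamma}{4+af}.
\end{equation}
Since $\partial_y(\Gamma e^w)=-yLe^w$, the first equation becomes $\Delta w+2+Le^w=0$. This is a warped Toda equation of the kind found in \cite{Bah13}. If $w$ is regular and $f\ge0$, then \eqref{gM} is a smooth Riemannian metric for $|y|<1$.

\subsection{The operator $L$}
A smooth function on $[-1,1]$ may be viewed as a smooth zonal function on $S^d$, where $\Delta_{S^d}=a\partial_y^2-d\,y\partial_y$. Direct computation gives, for regular $F$,
\begin{equation}\label{Lid}
\begin{gathered}
L=\Delta_{S^6}+2aD-2,\qquad DL=(\Delta_{S^8}-12)D,\\
LF=DF-2F\ \text{ at }y=0,\qquad LF=6DF-2F\ \text{ at }y=\pm1 .
\end{gathered}
\end{equation}
For $F\in\cH$, Cauchy--Schwarz gives
\begin{equation}\label{Hbound}
|F(y)-F(0)|\le C\|F\|_\cH\,|y|^{3/2}/a .
\end{equation}
Hence $I$, $Q$ and $F\mapsto I(\beta F)$ are continuous on $\cH$.

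\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item If $F\le F(0)$, then $I(F)\ge\frac{16}3F(0)$. If $F\ge F(0)=0$, then $I(F)\le0$.
\item If $F\in\cH$, and $G\in C^{1,1}[-1,1]$ is regular near $0$, then $Q(F,G)=-I(F\,LG)$.
\item The form $N(F)=\frac38I(F)^2-Q(F)$ satisfies $N(F)\ge\int_{-1}^1am\,F'^2dy$. The set $\cP$ is convex and weakly compact, and $Q(p,\tilde p)\ge0$ for $p,\tilde p\in\cP$.
\item If $W>0$, $\|W\|_*<\infty$ and $I(W)>0$, then $(g,h)\mapsto I(Wgh)$ is Lorentzian and $1$ is timelike. In particular $I(Wg)=0$ implies $I(Wg^2)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. It implies (4), since that form is negative definite on the hyperplane $g(0)=0$.

For (2), note that $-I(F)$ is the finite part of $\int_{|y|>\ep}Fm\,dy$ as $\ep\to0$, and that $m\,LG=(amG')'-2mG$. Integration by parts produces the boundary term $2F(0)DG(0)/\ep+o(1)$, whose finite part is zero.

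For (3), the identities $I(1)=\frac{16}3$ and $Q(F,1)=2I(F)$ show that adding a constant to $F$ does not change $N(F)$. When $F(0)=0$ we have
\begin{equation}\label{Qneg}
-Q(F)=\int_{-1}^1(2F^2+aF'^2)\,m\,dy .
\end{equation}
This proves the inequality. The remaining claims follow because $Q(p)\ge0$ means $N(p)\le\frac38$ when $I(p)=1$.
\end{proof}

\section{The boundary value problem and its geometry}\label{sec:bvp}

\subsection{The boundary value problem}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{bvp} is a regular function $w$ on $(\Sigma\setminus\{x_1,\dots,x_n\})\times[-1,1]$ with $\Delta w+2+Le^w=0$, which has the following properties in a holomorphic coordinate $x$ centered at $x_j$.
\begin{enumerate}
\item If $y_*$ is not a jump of $\ell_j$, then $w+2\beta_j(y_*)\log|x|$ is a smooth function of $(\sigma,y)$ near $(0,y_*)$, where $x=\sigma^{\ell_j(y_*)}$.
\item If $y_*$ is a jump of $\ell_j$, then $f\ge0$ near $(x_j,y_*)$.
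\end{enumerate}
\end{definition}

Both conditions are forced by the geometry. The first expresses smoothness of $M$ where $\partial_\psi\ne0$. At a jump $\partial_\psi$ vanishes, so $\cos\zeta\to0$ and $f\to+\infty$.

We also consider regular functions on all of $\Sigma\times[-1,1]$ which satisfy
\begin{equation}\label{smooth}
\Delta w+2+Le^w=-\Theta,\qquad D\Theta\ge0,\qquad D\Theta=0\ \text{ on }|y|\le b .
\end{equation}

\begin{lemma}\label{lem:pos}
If $w$ solves \eqref{bvp} or \eqref{smooth}, then $f\ge0$. Thus $w$ is non-increasing in $|y|$ on each side of $0$.
\end{lemma}

\begin{proof}
Applying $D$ and using \eqref{Lid}, we get
\begin{equation}\label{feq}
\Delta f+\Delta_{S^8}(Ef)-12Ef=-D\Theta\le0 .
\end{equation}
For \eqref{bvp} this holds with zero right side in the charts $(\sigma,y)$, and the set $\{f<0\}$ stays away from the jump points. A smooth function $g$ on a closed manifold or orbifold satisfies $\int_{\{g<0\}}\Delta g\ge0$. Apply this to $f$ on $\Sigma$ and to $Ef$ on $S^8$. Integrating \eqref{feq} over $\{f<0\}\subset\Sigma\times S^8$ then gives $\int_{\{f<0\}}Ef\ge0$, so this set is empty.
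\end{proof}

For a solution of \eqref{bvp} it follows that $-C\le w\le C-2\beta_j(0)\log|x|$ near $x_j$. Given $\varphi\in C^\infty(\Sigma)$, the function $y\mapsto\int E\varphi$ is regular away from the jumps. It is $C^{1,1}$ across them. To see this, multiply $\varphi$ near each $x_j$ by a cutoff $\chi_\ep=\chi(\log|x|/\log\ep)$ vanishing for $|x|<\ep^2$. The bound on $w$ gives $\int|w\Delta(\varphi\chi_\ep)|\le C$, so $L\int E\varphi\chi_\ep$ is bounded independently of $\ep$. Thus \eqref{bvp} may be tested against any $\varphi$, with no extra terms at the jumps.

\subsection{The compactification}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
Let $V=K_\Sigma^{1/2}\otimes\bC^2$. Its tautological line bundle is a square root of the canonical bundle of $\mathbb P(V)=\Sigma\times S^2$. So \eqref{gM}, with $\psi$ of period $4\pi$, lives on the product of $(-1,1)$ with the sphere bundle of $V$, away from the points $x_j$. Between jumps we use the chart $x=\sigma^\ell$. The group $\bZ_\ell$ acts on the fibers of $V$ with weight $(\ell-1)/2$, which is prime to $\ell$. It therefore acts freely on the sphere bundle, and the geometry is smooth there. It remains to treat the poles and the jumps. By symmetry we assume $y>0$.

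\emph{A K\"ahler metric.} The function $\log(a^2e^w/y^3)$ has $y$-derivative $-3y^{-1}\sec^2\zeta<0$. Setting $|v|^4=a^2e^w/y^3$ identifies the region $0<y<1$ with the complement of the zero section in $V$. The form $\omega$ in \eqref{flux} is closed by \eqref{gmsw}, and is the K\"ahler form of
\[
g_K=\hat g+\sec^2\zeta\,dy^2+\tfrac49y^2\cos^2\zeta\,(d\psi+\rho)^2 .
\]
Use the local trivialization $(x,v_1,v_2)$ of $V$ given by $dx^{1/2}$, and put $t=2\log(|v_1|^2+|v_2|^2)$. Then
\begin{equation}\label{MA3}
\omega=i\partial\bar\partial\Phi(x,t),\qquad\Phi_t=a/3,\qquad\omega^3=c\,y^5\,d\mathrm{vol}_{\bC^3},
\end{equation}
for a local potential $\Phi$ and a constant $c>0$. Moreover
\[
\cos^2\zeta=|dy|^2_{g_K},\qquad
e^{6\lambda}g_M=g_K+\frac9{4y^2\sin^2\zeta}\,g_K(\partial_\psi,\cdot)^2 .
\]
At zeros of $\partial_\psi$ we have $\sin\zeta=1$. So if $g_K$ and $y$ extend smoothly across these zeros, then so do $g_M$, $\lambda$ and, by \eqref{flux}, the flux. The Killing spinor is parallel for a smooth connection, so it also extends across a set of codimension four.

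\emph{The poles.} Near $y=1$, we have that $|v|^2$ is $a$ times a smooth positive function of $(x,y)$. Hence $y$ and $\Phi$ are smooth functions of $(x,|v|^2)$. The extension of $\omega$ is non-degenerate by \eqref{MA3}. Over $x_j$ the same argument applies in the chart $\sigma$.

\emph{The jumps.} Let $\ell_j$ drop from $\ell$ to $\ell'$ at $y_*$. Introduce coordinates
\[
x=z_1^\ell z_2^{\ell'},\qquad(v_1,v_2)=z_1^{(1-\ell)/2}z_2^{(1-\ell')/2}\,(1,\xi).
\]
They are defined modulo $\bZ_k\subset SU(2)$ acting on $(z_1,z_2)$. We first work on $\xi=0$, where
\[
e^t|x|^{2-2/\ell}=|z_2|^{2-2\ell'/\ell},\qquad e^t|x|^{2-2/\ell'}=|z_1|^{2-2\ell/\ell'}.
\]
Use Definition \ref{def:sol}(1) and the monotonicity of $t$ in $y$. They show that the parts of $\{x=0\}$ just below and just above $y_*$ are annuli in the $z_2$-axis and the $z_1$-axis, with some inner radii $r_2,r_1\ge0$. They also show that $\omega$ is smooth on $U\setminus Z$, where $U$ is a neighborhood of
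\begin{equation}\label{Z}
Z=\{|z_1|\le r_1,\ z_2=0\}\cup\{z_1=0,\ |z_2|\le r_2\},
\end{equation}
and that $y\to y_*$ at $Z$.

Take a smooth invariant potential $\Psi(x,t)$ near the lower annulus, normalized by $\Psi_t=(y_*^2-y^2)/3$. Extend it to $x\ne0$ by integrating in $t$. Near $y_*$, the variation of $t$ at fixed $x$ is $O(|\log|x||)$, and only a bounded part of it occurs outside any given neighborhood of $y_*$. Hence $\Psi=o(\log|x|)$. Near the upper annulus, $\Psi$ differs from a smooth potential by a harmonic function of $x\neq0$ of this growth. So $\Psi$ is smooth on $U\setminus Z$.

The form $dx\wedge d(v_1^2)$ is a constant multiple of $dz_1\wedge dz_2$. Thus \eqref{MA3} gives
\[
\det(\Psi_{z_i\bar z_j})=c'y^5/a,
\]
which is a smooth positive function of $\Psi_t$. Here $\partial_t$ is a linear vector field on $\bC^2$ preserving $x$. By Lemma \ref{lem:remove}, $\Psi$ is smooth and strictly plurisubharmonic across $Z$, and therefore $y$ is smooth. Since $\Psi_t=0$ on $Z$, the function $\Psi$ is constant on both discs, which forces $r_1=r_2=0$.

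For general $\xi$, the function $t$ is shifted by $2\log(1+|\xi|^2)$, and $\omega=i\partial\bar\partial\bigl(\Psi+\frac13(1-y_*^2)t\bigr)$. The shift is the flow of $\partial_t$, so $\omega$ and $y$ are smooth in $(z_1,z_2,\xi)$. Non-degeneracy follows from \eqref{MA3}. By $SU(2)$-invariance, the missing set is one two-sphere.
\end{proof}

\section{Model solutions and stability}\label{sec:model}

\subsection{Solutions depending only on $y$}
Let $\bar\theta(y)$ be regular, with $\bar\theta\ge0$ and $D\bar\theta\ge0$. The equation
\begin{equation}\label{A}
LA=-2-\bar\theta
\end{equation}
has a unique regular solution. Indeed, $(\Delta_{S^8}-12)DA=-D\bar\theta$ determines $DA\ge0$, and the equation at $y=0$ determines $A(0)$. The formulas at $y=\pm1$ and $y=0$ in \eqref{Lid} give
\[
1\le A\le A(0)\le\tfrac3{16}I(A),\qquad\bar\theta(0)\le2A(0).
\]
The same construction gives a $C^{1,1}$ solution when $\bar\theta$ is a step function like $\beta_j$. Under mollification of such a $\bar\theta$, both $A$ and $DA$ converge uniformly.

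The homogeneous equation has the solution
\[
P=\frac{1-3y^2}{a^2},\qquad LP=0,\qquad DP=\frac{2+6y^2}{a^3}>0 .
\]
For $0<r<1$, put $P_r=\max\bigl\{\frac{P-P(r)}{1-P(r)},0\bigr\}$, and put $f_r=D\log P_r$ on $|y|<r$.

\begin{lemma}\label{lem:barrier}
If $w$ solves \eqref{bvp} or \eqref{smooth}, then $f\le f_b$ on $|y|<b$. Consequently, with $C=C(b)$,
\begin{equation}\label{EE0}
P_bE_0\le E\le E_0,\qquad\tfrac{16}3E_0\le\mu\le CE_0,\qquad\|E(x,\cdot)\|_*\le C\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $E_y=-yfE$ in \eqref{feq}. On $|y|<b$ we obtain
\[
E^{-1}\Delta f+af_{yy}-(3af+8)yf_y+ay^2f^3-(1-9y^2)f^2-12f=0 .
\]
Each $f_r$ solves this equation, since $LP_r$ is constant on $|y|<r$ and $\Delta f_r=0$. Also $f_r\to+\infty$ at $y=\pm r$, and $\min f_r\to\infty$ as $r\to0$. The function $f$ is bounded on $|y|\le b$, so $f<f_r$ for small $r$. If this fails for a first $r\le b$, then $f_r-f\ge0$ has an interior zero. The strong maximum principle, applied in a chart $\sigma$ if necessary, gives $f=f_r$, which is impossible. Integrating $0\le f\le f_b$ gives \eqref{EE0}.
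\end{proof}

\subsection{Stable and unstable punctures}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $P_+=\max\{P,0\}$. Integration by parts gives $Q(F,P_+)=0$ for every $F\in\cH$ supported in $|y|\le1/\sqrt3$. In particular $p=P_+/I(P_+)$ lies in $\cP$. If $\beta$ is constant on $|y|<1/\sqrt3$, then $I(\beta p)=\beta(0)<1$.

For the second assertion, define
\[
\kappa(r)=\min_{p\in\cP}\int_{|y|>r}p\,m\,dy .
\]
Then $\min_\cP I(\beta p)=(1-1/K)(1+\kappa(r))$, which gives the criterion. We have just seen that $\kappa(r)=0$ for $r\ge1/\sqrt3$. Suppose $p\in\cP$ is supported in $|y|\le r<1/\sqrt3$. Then $Q(p-p(0)P_+)=Q(p)\ge0$, so $p=p(0)P_+$ by \eqref{Qneg}. This is impossible, and hence $\kappa(r)>0$.

Finally, \eqref{Qneg} shows that $p(0)>0$ on $\cP$. By weak compactness and \eqref{Hbound}, the elements of $\cP$ have a common positive lower bound near $0$. Since $m$ is not integrable there, $\kappa(r)\to\infty$ as $r\to0$.
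\end{proof}

\section{Solving the boundary value problem}\label{sec:solve}

We first treat smooth sources. Call a pair $(\theta,\nu)$ \emph{admissible} if
\begin{itemize}
\item $\theta$ is regular on $\Sigma\times[-1,1]$, with $\theta\ge0$, $D\theta\ge0$, and $D\theta=0$ on $|y|\le b$;
\item $\nu$ is smooth and positive on $\Sigma$, with $\bar\nu=I(A)$, where $A$ solves \eqref{A}.
\end{itemize}
For $s\ge0$ we look for regular solutions of
\begin{equation}\label{path}
\Delta w+2+Le^w=-\theta+s(\mu-\nu).
\end{equation}
The last term does not depend on $y$, so Lemmas \ref{lem:pos} and \ref{lem:barrier} apply. Averaging gives $L(\bar E-A)=sI(\bar E-A)$. Applying $D$ shows that $\bar E-A$ is constant, and then the equation gives $\bar E=A$. Hence
\begin{equation}\label{rep}
w=\bar w+\tau+L\cG E+su,\qquad\text{where}\quad\tau=\cG\theta,\quad u=\cG(\nu-\mu).
\end{equation}
Define
\[
\cJ=\frac12\int|\nabla u|^2,\qquad
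\cM(E)=\int I(E\log E-E\tau)+\frac12\int Q(E,\cG E).
\]
Fix a regular function $\varrho(y)\ge0$ with $I(\varrho)=1$ and $\varrho^2\le\varrho(0)^2P_b$, for example a multiple of $P_b$ times a cutoff. Set
\[
S=\max\bigl\{\tfrac3{16}f_b(0),\ 1-Q(\varrho)\bigr\}.
\]

\begin{theorem}\label{thm:path}
Let $(\theta,\nu)$ be admissible. For each $s\ge0$, equation \eqref{path} has at most one solution. The set of $s$ for which it has one is an interval, open in $[0,\infty)$, which contains $[S,\infty)$. The solution depends smoothly on $s$ and on the data, and
\[
\frac{d\cJ}{ds}\le0,\qquad\frac{d\cM}{ds}=-s\frac{d\cJ}{ds}\ge0 .
\]
Under the hypotheses of Lemma \ref{lem:est}(2), we also have $|d\cJ/ds|\le C\cJ$, with $C$ depending on the same quantities as there.
\end{theorem}

The proof needs four lemmas.

\begin{lemma}\label{lem:est}
Let $w$ solve \eqref{path}, with $s+\|\nu\|_{L^q}+\|e^{\tau_0}\|_{L^q}\le C_0$ for some $q>1$. The following hold with $C=C(\Sigma,b,q,C_0)$.
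\begin{enumerate}
\item $\|\bar w\|_*\le C$.
\item If $s\ge S$, or $\cJ\le C_0$, or $\int\mu\log\mu\le C_0$, then
\[
w\ge-C,\qquad|w_0-\tau_0|\le C,\qquad|\cM(E)|\le C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At $y=\pm1$, \eqref{Lid} and $f\ge0$ give $\Delta(w-su)\le2E-2$. So $w\ge0$ at a minimum point of $w-su$ on these slices. The kernel of $\cG$ is bounded below, so $u\le C$. Lemma \ref{lem:pos} now gives
\begin{equation}\label{lower}
w\ge su-C
\end{equation}
everywhere. Together with $\bar w\le\log A$ and Lemma \ref{lem:barrier}, this proves (1).

At $y=0$ the equation reads
\[
w_0=\bar w_0+\tau_0+s\cG\nu+\cG F,\qquad F=(f|_{y=0}-2)E_0-s\mu,\qquad|F|\le C\mu .
\]
If $s\ge S$, then $F\le0$, so $\cG F\le C$. In the other two cases, the mass of $\mu$ on a disc tends to zero uniformly with its radius. For the entropy bound this is uniform integrability. For the bound on $\cJ$, test $\Delta u=\mu-\nu$ against a logarithmic cutoff. Jensen's inequality applied to the kernel of $\cG$, as in Brezis--Merle \cite{BrM}, then bounds $e^{|\cG F|}$ in every $L^p$ with $p<\infty$.

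In all three cases $E_0$ is therefore bounded in $L^{q'}$ for $1<q'<q$. Hence $\cG F$ and $u$ are bounded, and \eqref{lower} completes the estimates for $w$. Finally, \eqref{rep} and Lemma \ref{lem:forms}(2) give
\[
\cM(E)=\frac12\int I\bigl(E\,(w-\tau+\bar w+su)\bigr).
\]
Since $0\le\theta\le\theta_0$, we have $-C\le\tau\le\tau_0+C$. Thus $|\cM(E)|\le C\int e^{\tau_0}(1+|\tau_0|)\le C$.
\end{proof}

\begin{lemma}\label{lem:reg}
For solutions of \eqref{path}, a bound for $|w|$ and a bound for $f$ near $y=0$ give bounds for all derivatives of $w$ and $f$, in terms of the data. For $s=0$ these estimates are local.
\end{lemma}

\begin{proof}
On $\Sigma\times S^6$ the principal part is $\Delta w+\operatorname{div}_{S^6}(e^w\nabla w)$. The term $2aDe^w$ is bounded near $y=0$, and elsewhere it is a first-order term with smooth coefficients. The De Giorgi--Nash--Moser and Schauder estimates give $w\in C^{1,\alpha}$. Near $y=0$, equation \eqref{feq} is a linear equation for $f$ in divergence form, with coefficients determined by $w$ and $w_y$. So a $C^{k,\alpha}$ bound for $w$ gives $C^{k,\alpha}$ bounds for $f$ near $y=0$ and for $\mu$. These in turn give a $C^{k+1,\alpha}$ bound for $w$.
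\end{proof}

At a solution of \eqref{path}, define a quadratic form on regular functions $\eta$ with $\bar\eta=0$ by
\[
H(\eta)=\int I\bigl((\Delta\eta)^2/E\bigr)+Q(\nabla\eta)+s|\nabla I(\eta)|^2 .
\]
Here $\nabla$ is the gradient on $\Sigma$, and $Q$ of a vector is the sum over orthonormal components.

\begin{lemma}\label{lem:hess}
If $I(\eta)=0$ and $\eta\ne0$, then $H(\eta)<0$. For every $\varphi\in C^\infty(\Sigma)$ with $\bar\varphi=0$, there is an $\eta$ with
\[
I(\eta)=\varphi,\qquad H(\eta)\ge c\int|\nabla\varphi|^2 .
\]
The constant $c>0$ is uniform under the hypotheses of Lemma \ref{lem:est}(2).
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:forms}(3) and (4).

For the second, let $X=\nabla\varphi/\mu$, which does not depend on $y$. On each slice take the Hodge decomposition $EX=\nabla\eta+J\nabla\eta^*+Y$, with $Y$ harmonic. Applying $I$ gives $I(\eta)=\varphi$, $I(\eta^*)=0$ and $I(Y)=0$. Therefore
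\begin{equation}\label{hodge}
\begin{aligned}
H(\eta)&\ge H(\eta)+H(\eta^*)+\int Q(Y)\\
&=\int I\Bigl(\frac{\operatorname{div}(EX)^2+\operatorname{curl}(EX)^2}E\Bigr)+\bigl(Q(E)+s\mu^2\bigr)|X|^2 .
\end{aligned}
\end{equation}
Let $\mathring\nabla X$ be the trace-free symmetric part of $\nabla X$. Bochner's formula for a metric $e^\gamma g_\Sigma$ reads
\begin{equation}\label{bochner}
\int e^{-\gamma}\bigl(\operatorname{div}(e^\gamma X)^2+\operatorname{curl}(e^\gamma X)^2\bigr)
=\int e^\gamma\bigl(2|\mathring\nabla X|^2-(2+\Delta\gamma)|X|^2\bigr).
\end{equation}
Use it with $\gamma=w$, and substitute \eqref{path}. The terms $Q(E)$ and $s\mu^2$ in \eqref{hodge} cancel, leaving
\[
H(\eta)\ge\int2\mu|\mathring\nabla X|^2+\bigl(I(\theta E)+s\nu\mu\bigr)|X|^2
\ge\frac{16}3\int E_0\bigl(2|\mathring\nabla X|^2+\theta_0|X|^2\bigr).
\]
Now take $\gamma=\tau_0-c_1\cG e^{\tau_0}$, with $c_1=(2+\bar\theta_0)/\overline{e^{\tau_0}}$. Then $2+\Delta\gamma=c_1e^{\tau_0}-\theta_0$, and the functions $e^\gamma$, $e^{\tau_0}$, $E_0$ and $\mu$ are uniformly comparable. The left side of \eqref{bochner} is non-negative, so the last integral is at least $c\int\mu^2|X|^2=c\int|\nabla\varphi|^2$.
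\end{proof}

Let $\lambda_i>0$ be the nonzero eigenvalues of $-\Delta$. We write $F_i(y)$ for the coefficients of $F$ along corresponding orthonormal eigenfunctions. Define the reflection $RF=F-2I(F)\varrho$.

\begin{lemma}\label{lem:compare}
Let $s\ge S$, and let $w,\tilde w$ solve \eqref{path} with data $(\theta,\nu)$ and $(\tilde\theta,\tilde\nu)$. We also allow $\tilde w$ to solve \eqref{bvp}, with $\tilde\theta=4\pi\sum\beta_j\delta_{x_j}$ and $\tilde\nu=\tilde\mu$. Put $F=E-\tilde E$ and $h=\tau-\tilde\tau+s\cG(\nu-\tilde\nu)$. Then, for some $c=c(b)>0$,
\[
c\sum_i\lambda_i^{-1}\|F_i\|_\cH^2\le-\int I\bigl((w-\tilde w)R\bar F+h\,RF\bigr).
\]
\end{lemma}

\begin{proof}
Put $g=w-\tilde w$. We first show that $I(g\,RF)\le0$ at almost every point of $\Sigma$. Write $F=Wg$, with $W=\int_0^1e^{\tilde w+tg}dt$. By \eqref{EE0} we have $P_bW_0\le W\le W_0$. For the Lorentzian form $\langle g_1,g_2\rangle=I(Wg_1g_2)$, both $1$ and $z=\varrho/W$ are timelike, by the choice of $\varrho$. Moreover $\langle1,z\rangle=1$. So $c_1=\langle1,1\rangle$ and $c_2=\langle z,z\rangle$ are positive and satisfy $c_1c_2\le1$. Write $g=\alpha_1+\alpha_2z+g^\perp$, with $g^\perp$ orthogonal to $1$ and $z$. Then
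\[
-I(g\,RF)=2\langle g,1\rangle\langle g,z\rangle-\langle g,g\rangle
\ge c_1\alpha_1^2+c_2\alpha_2^2+2c_1c_2\alpha_1\alpha_2\ge0 .
\]

On the other hand, \eqref{rep} gives $\lambda_i(g-h)_i=LF_i-sI(F_i)$. By Lemma \ref{lem:forms}(2) and (3),
\[
\lambda_i\,I\bigl((g-h)_i\,RF_i\bigr)=N\bigl(F_i-I(F_i)\varrho\bigr)+\bigl(s+Q(\varrho)\bigr)I(F_i)^2\ge c\|F_i\|_\cH^2 .
\]
Hence $c\sum\lambda_i^{-1}\|F_i\|_\cH^2\le\int I\bigl((g-h)R(F-\bar F)\bigr)$, and the lemma follows since $\bar h=0$.

When $\tilde w$ solves \eqref{bvp}, the coefficients $F_i$ are $C^{1,1}$ by Section \ref{sec:bvp}. To justify the summation, replace $g-h$ by $e^{t\Delta}(g-h)$ and let $t\to0$. This is allowed because, uniformly in $y$, the function $F$ is bounded in some $L^q$ with $q>1$, and $g-h$ is bounded in every $L^p$ with $p<\infty$. The same bounds hold for $DF$ and $D(g-h)$ on $|y|\le b/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
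Take as unknowns $w_0\in C^{2,\alpha}(\Sigma)$ and the zonal function $f\in C^{2,\alpha}(\Sigma\times S^8)$, with $w=w_0-\int_0^yy'f\,dy'$. Equation \eqref{path} is equivalent to its restriction to $y=0$ together with \eqref{feq}. The linearization is $(\Delta\dot w_0,\ \Delta\dot f+E\Delta_{S^8}\dot f)$ plus a compact operator, because $\Delta_{S^8}\dot w$ is of first order in $\dot f$. So it is Fredholm of index zero.

An element of the kernel is regular, and the averaged equation shows that $\dot E$ has zero average on each slice. Write $\dot E=\Delta\eta$. Testing the linearization of \eqref{rep} against $\Delta\tilde\eta$ gives $H(\eta,\tilde\eta)=0$ for all $\tilde\eta$. For the derivative in $s$, the same computation gives
\begin{equation}\label{sder}
H(\eta,\tilde\eta)=-\int\nabla u\cdot\nabla I(\tilde\eta).
\end{equation}
In both cases $\eta$ is $H$-orthogonal to $\ker I$, on which $H$ is negative. So $\eta$ maximizes $H$ among functions with the same value of $I$, and Lemma \ref{lem:hess} gives
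\begin{equation}\label{gap}
H(\eta)\ge c\int|\nabla I(\eta)|^2 .
\end{equation}
For an element of the kernel this forces $I(\eta)=0$, and then $\eta=0$. Thus the implicit function theorem applies at every solution.

Along the path we have $\dot u=I(\eta)$, so \eqref{sder} gives $d\cJ/ds=-H(\eta)$. By \eqref{gap} and Cauchy--Schwarz, $0\le-d\cJ/ds\le2\cJ/c$. By \eqref{rep},
\[
\frac{d\cM}{ds}=\int I\bigl(\dot E\,(w-\tau-L\cG E)\bigr)=s\int\dot\mu\,u=-s\frac{d\cJ}{ds}.
\]

At $s=S$, join $(\theta,\nu)$ linearly to $(\bar\theta,\bar\nu)$, for which $w=\log A$ is a solution. Lemmas \ref{lem:est} and \ref{lem:reg} give closedness, so there is a solution at $s=S$. Since $\cJ$ is non-increasing, the same lemmas continue any solution to all larger $s$. Lemma \ref{lem:compare} gives uniqueness for $s\ge S$. Local uniqueness along the path then gives it for every $s$.
\end{proof}

We now smooth the sources of \eqref{bvp}. Let $k_j\le C\ep^{-2}$ be a smooth probability density supported in the disc of radius $\ep$ about $x_j$. Let $\beta_j^\ep$ be a mollification of $\beta_j$ at scale $\ep$. For small $\ep>0$ and $\delta\ge0$, put
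\[
\theta^{\ep,\delta}=4\pi\sum_j(\beta_j^\ep+\delta)k_j,\qquad G_j=4\pi\cG k_j,\qquad\text{so that}\quad\tau=\sum_j(\beta_j^\ep+\delta)G_j .
\]
We have $-C\le G_j\le C-2\log d(\cdot,x_j)$. Fix $q>1$ with $q\max_j\beta_j(0)<1$. Then $e^{\tau_0}$ is bounded in $L^q$. From now on, constants $C$ are independent of $\ep$.

\subsection{Existence}

Suppose every $\ell_j$ is stable, and choose $p_j\in\cP$ with $I(\beta_jp_j)<1$. After mixing with the constant $\frac3{16}$ and approximating in $\cH$, we may take $p_j$ to be positive and regular. Choose $\alpha\in(0,1)$ with $I(\beta_j^\ep p_j)\le\alpha$ for all $j$ and all small $\ep$. A partition of unity gives a positive regular function $p(x,y)$ with $p(x,\cdot)\in\cP$ for all $x$, and $p(x,\cdot)=p_j$ near $x_j$.

\begin{proposition}\label{prop:entropy}
Let $\theta=\theta^{\ep,0}$, let $\nu$ be constant, and let $s\le S$. Every solution of \eqref{path} satisfies
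\[
\tfrac12(1-\alpha)\int\mu\log\mu\le\cM(E)+C .
\]
\end{proposition}

\begin{proof}
Put $\tilde E=\mu p$ and $F=\tilde E-E$, so that $I(F)=0$. By \eqref{rep},
\[
\cM(\tilde E)-\cM(E)=\int I\bigl(\tilde E\log(\tilde E/E)\bigr)+\int I(F\bar w)+\frac12\int Q(F,\cG F).
\]
The last term is non-positive by Lemma \ref{lem:forms}(3), and the middle term is bounded by Lemma \ref{lem:est}(1). For the first term, let $g=\tilde E/E$. The function $E\bigl(g\log(g/g_0)-g+g_0\bigr)$ is non-negative and vanishes at $y=0$. So Lemma \ref{lem:forms}(1) gives
\[
I(\tilde E\log g)\le\mu\,(\log g_0+1-g_0)\le0 .
\]
Hence $\cM(\tilde E)\le\cM(E)+C$.

Next, $0\le Q(p(x,\cdot),p(x',\cdot))\le C$ and the kernel of $\cG$ is bounded below. Therefore $\int Q(\tilde E,\cG\tilde E)\ge-C$. Also $I(p\tau)\le\alpha\sum G_j+C$. It follows that
\[
\cM(\tilde E)\ge\int\mu\log\mu-\alpha\int\mu\sum_jG_j-C .
\]
Put $\alpha'=(1+\alpha)/2$. The function $\exp(\frac\alpha{\alpha'}\sum G_j)$ is bounded in $L^1$. The inequality $\mu h\le\mu\log\mu+e^h$ then gives $\alpha\int\mu\sum G_j\le\alpha'\int\mu\log\mu+C$, which finishes the proof.
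\end{proof}

Start from the solution at $s=S$, where $\cM\le C$ by Lemma \ref{lem:est}. As $s$ decreases, $\cM$ does not increase. Proposition \ref{prop:entropy} and Lemmas \ref{lem:est} and \ref{lem:reg} therefore continue the solution to $s=0$, with
\[
w\ge-C,\qquad|w_0-\tau_0|\le C .
\]
Along a sequence $\ep\to0$, these solutions converge smoothly away from the points $x_j$. The limit $w$ satisfies $f\ge0$, and $f\le f_b$ on $|y|<b$. It remains to verify Definition \ref{def:sol}(1).

Before passing to the limit, we have $w-\tau=\bar w+L\cG E$ and $|\cG E|\le C$. So the $y$-average of $w-\tau$ against a fixed bump function supported in $0<|y|<1$ is uniformly bounded. At $y=\pm1$ we have $-\Delta(w-\tau)\ge-2E$, which gives $w-\tau\ge-C$ there. At $y=0$ we already have a two-sided bound. All these bounds pass to the limit. Since $w$ is monotone in $|y|$, they show that $w+2\beta_j\log|x|$ is bounded near $(x_j,y_*)$ whenever $y_*$ is not a jump of $\ell_j$.

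Write $e^wg_\Sigma=e^{\hat w}|d\sigma|^2$. Then $\hat w$ is bounded and solves $\Delta_\sigma\hat w+Le^{\hat w}=0$ for $\sigma\ne0$. The set $\{\sigma=0\}$ has zero capacity, so it is removable for bounded solutions of uniformly elliptic equations in divergence form. Apply this first to $\hat w$, and then to $f$ near $y=0$. The proof of Lemma \ref{lem:reg} shows that $\hat w$ is smooth. This proves the existence part of Theorem \ref{thm:main}.

\subsection{Uniqueness}

The next statement does not assume stability.

\begin{proposition}\label{prop:approx}
Suppose $\tilde w$ solves \eqref{bvp}. For all small $\ep,\delta$, equation \eqref{path} with $\theta=\theta^{\ep,\delta}$ and $s=0$ has a solution $w^{\ep,\delta}$, and $|\cM(E^{\ep,\delta})|\le C$. As $(\ep,\delta)\to0$, we have $E^{\ep,\delta}\to\tilde E$ as distributions.
\end{proposition}

\begin{proof}
First consider solutions at $s=S$ with admissible data $(\theta^{\ep,\delta},\nu)$, along any sequence for which $(\ep,\delta)\to0$ and $\nu\rightharpoonup\tilde\mu$ weakly in $L^q$. They satisfy the bounds of Lemma \ref{lem:est}. In Lemma \ref{lem:compare}, we have $\bar F\to0$ by Section \ref{sec:model}. Also $h\to0$ in every $L^p(\Sigma)$, $p<\infty$, for each $y$ which is not a jump. So the right side of that lemma tends to zero. Hence $E\to\tilde E$ as distributions, and $\mu\rightharpoonup\tilde\mu$ in $L^q$. Since $L^q$ embeds compactly in $H^{-1}$, we get $\cJ\to0$.

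Now choose $\nu$ converging to $\tilde\mu$ in $L^q$, and decrease $s$ from $S$. As long as $\cJ\le1$, the bounds of Lemma \ref{lem:est} hold and $|d\cJ/ds|\le C\cJ$. By Gronwall's inequality, for small $\ep,\delta$ the path reaches $s=0$ with these bounds, and $\cJ\to0$ there. In particular $\mu^{\ep,\delta}\rightharpoonup\tilde\mu$ in $L^q$. Finally, $w^{\ep,\delta}$ also solves \eqref{path} with $s=S$ and $\nu=\mu^{\ep,\delta}$. The first paragraph then gives $E^{\ep,\delta}\to\tilde E$.
\end{proof}

By Theorem \ref{thm:path}, the function $w^{\ep,\delta}$ depends only on $\theta^{\ep,\delta}$. Any two solutions of \eqref{bvp} are thus limits of the same family, and they coincide.

\section{Degenerations}\label{sec:degeneration}

\subsection{Concentration at a puncture}

To finish the proof of Theorem \ref{thm:main}, suppose that \eqref{bvp} has a solution and that $\ell_1$ is not stable. The latter means that
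\begin{equation}\label{unstable}
I\bigl((1-\beta_1)B\bigr)\le0\quad\text{whenever}\quad B\in\cH,\ B\ge0,\ Q(B)\ge0,\ I(B)>0 .
\end{equation}
We reach a contradiction by concentrating $\mu$ at $x_1$.

Fix a small $\delta>0$ as in Proposition \ref{prop:approx}, and take $\theta=\theta^{\ep,\delta}$. Let $U$ be the disc of radius $\ep$ about $x_1$, and let $T=-\log\ep$. Then $G_1=2T+O(1)$ on $U$. Consider
\[
\nu_t=I(A)\bigl(1-t+t|\Sigma|k_1\bigr),\qquad0\le t\le1-\ep .
\]
By Theorem \ref{thm:path} and Proposition \ref{prop:approx}, equation \eqref{path} with data $(\theta,\nu_t)$ has a solution for every $s\ge0$. It depends continuously on $t$, and it satisfies $\cM(E)\ge-C$.

At a maximum point of $w_0-\log\nu_t$, the equation at $y=0$ gives
\[
\bigl(\tfrac{16}3s-f_b(0)\bigr)E_0\le(s+C_\ep)\nu_t,
\]
where $C_\ep$ depends on $\ep$ but not on $s$ or $t$. Choose $s=s(\ep)$ so large that $E\le E_0\le\nu_t$ for all $t$. Then $\mu\le C\ep^{-2}$ on $U$, and $\mu\le C(1-t)$ outside $U$. Define
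\[
B_t(y)=\frac1{2T}\int G_1E,\qquad\Lambda_t=I\bigl((1-\beta_1^\ep-\delta)B_t\bigr).
\]
By \eqref{EE0}, we have
\begin{equation}\label{Bt}
\Bigl\|B_t-\int_UE\Bigr\|_*\le C/T .
\end{equation}

\begin{lemma}\label{lem:slope}
For all $t$,
\[
8\pi\Lambda_t+\tfrac38I(B_t)^2-(1-C/T)N(B_t)\ge-C/T .
\]
\end{lemma}

\begin{proof}
The function $g=E/\nu_t$ lies in $(0,1]$ and $D\log g=f$, so $\|g\log g\|_*\le C$. Hence
\[
\int I(E\log E)\le\int\mu\log\nu_t+C\le2T\,I(B_t)+C .
\]
Also $\int I(E\tau)=2T\,I((\beta_1^\ep+\delta)B_t)+O(1)$. For the quadratic term, write
\[
\int Q(E,\cG E)=\frac38\int\mu\,\cG\mu-\int N(\nabla\cG E).
\]
The pointwise bounds for $\mu$ give $\int\mu\,\cG\mu\le\frac T{2\pi}I(B_t)^2+C$. Next, $2TB_t=\int\nabla G_1\cdot\nabla\cG E$ and $\int|\nabla G_1|^2=8\pi T+O(1)$. Cauchy--Schwarz for the non-negative form $N$ therefore gives
\[
\int N(\nabla\cG E)\ge\frac{T-C}{2\pi}N(B_t).
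\]
Insert these estimates in $\cM(E)\ge-C$ and multiply by $4\pi/T$.
\end{proof}

Let $\ep\to0$. By \eqref{Bt}, $B_t$ tends to $0$ at $t=0$, and to $|\Sigma|A^\delta$ at $t=1-\ep$. Here $A^\delta$ solves \eqref{A} for the limiting step function $\bar\theta$. It is positive and maximal at $0$, and $Q(A^\delta)=I(A^\delta(2+\bar\theta))>0$. So \eqref{unstable} gives
\[
\lim_{\ep\to0}\Lambda_0=0,\qquad\lim_{\ep\to0}\Lambda_{1-\ep}\le-\delta|\Sigma|I(A^\delta)<0 .
\]
Fix a small $c>0$. For every small $\ep$ there is then a $t$ with $\Lambda_t=-c$. By Lemma \ref{lem:slope}, the corresponding functions $B_t$ are bounded in $\cH$. A weak limit $B$ satisfies
\[
B\ge0,\qquad I(B)\ge0,\qquad I\bigl((1-\beta_1-\delta)B\bigr)=-c,\qquad Q(B)\ge8\pi c .
\]
Since $Q(B)\le\frac38I(B)^2$, we have $I(B)>0$. Thus \eqref{unstable} gives $\delta I(B)\le c$, and so
\[
8\pi c\le\tfrac38I(B)^2\le\tfrac38c^2/\delta^2 .
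\]
This is false for small $c$, and Theorem \ref{thm:main} is proved.

\subsection{Further discussion}

The case $K=3$ of Theorem \ref{thm:explicit} is the $\bC^3/\bZ_3$ example of \cite{CLS}. For equal R-symmetry weights, formula (1.15) of that paper identifies the ratio of the fluxes through $\mathbb P^2$ and $S^4$, in absolute value, with $(1-r)^2/4r$. Stability is therefore an upper bound for this ratio. Flux quantization is a separate arithmetic condition on the jump points, which we have not imposed.

Our uniqueness and non-existence statements concern $SU(2)$-invariant geometries over surfaces of genus at least two. The general twists of \cite{BBBW}, and punctures with unequal transverse weights, lead to a Monge--Amp\`ere equation in place of \eqref{bvp} \cite{Bah13,Bah15}. We have no analogue of Lemma \ref{lem:barrier} for that equation, and we do not settle Question \ref{q} in those cases.

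\appendix

\section{A removable singularity theorem}

We use the following theorem of Guan \cite{Guan}. Let $\Omega\subset\bC^n$ be a smooth bounded domain, and consider the equation $\det(u_{i\bar j})=\Xi(z,u,\nabla u)$ with smooth Dirichlet data, where $\Xi$ is smooth and positive. If there is a strictly plurisubharmonic subsolution in $C^2(\bar\Omega)$ with these boundary values, then there is a strictly plurisubharmonic solution in $C^\infty(\bar\Omega)$.

\begin{lemma}\label{lem:remove}
Let $U\subset\bC^2$ be a neighborhood of the set $Z$ in \eqref{Z}, and let $x=z_1^\ell z_2^{\ell'}$. Let $X$ be a smooth real vector field with $Xx=0$, and let $F$ be a smooth function on $\mathbb R$ with positive upper and lower bounds. Suppose that $\Psi$ is smooth and strictly plurisubharmonic on $U\setminus Z$, and that
\[
\det(\Psi_{i\bar j})=F(X\Psi),\qquad\Psi=o(\log|x|)\ \text{ as }x\to0 .
\]
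Then $\Psi$ extends to a smooth strictly plurisubharmonic function on $U$.
\end{lemma}

In Section \ref{sec:bvp}, the function $X\Psi$ takes values in a small interval, so the right side of the equation there extends to such an $F$.

\begin{proof}
Choose $R_i$ slightly larger than $r_i$, and then $C$ large. The domain
\[
\Omega=\bigl\{|z_1|^2/R_1^2+|z_2|^2/R_2^2+C|z_1z_2|^2<1\bigr\}
\]
satisfies $Z\subset\Omega\Subset U$ and has a strictly plurisubharmonic defining function. Adding a large multiple of that function to a smooth extension of $\Psi|_{\partial\Omega}$ gives a subsolution. Guan's theorem provides a smooth strictly plurisubharmonic solution $\tilde\Psi$ with the boundary values of $\Psi$.

On $\{x\ne0\}$, adding a multiple of $\log|x|$ takes solutions to solutions. So for $\ep>0$, each of the functions $\pm(\Psi-\tilde\Psi)+\ep\log|x|$ is a difference of two solutions. It satisfies a linear elliptic equation with no zeroth-order term, and tends to $-\infty$ as $x\to0$. By the maximum principle it is at most $\ep\max_{\partial\Omega}\log|x|$. Letting $\ep\to0$ gives $\Psi=\tilde\Psi$.
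\end{proof}

\end{document}
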